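\documentclass[11pt,a4paper]{amsart}
\usepackage[centering,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\TT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
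\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Gaussian fluctuations of arbitrarily sparse $q$-orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F67 (primary), 11K50, 37A44}

\begin{abstract}
We prove a central limit theorem for the periods of the closed geodesics attached to the residues $c,2c,\ldots,Mc$ modulo $q$. It holds for every large modulus $q$ and every unit $c$ as soon as $M\geq q^\delta$, for any $\delta>0$, and even for $M\geq\exp((\log q)^{1/2+\eps})$. The Mazur--Rubin Gaussian law for modular symbols and the Gaussian law for Euclid's algorithm, recently established for the full set of numerators, persist on all these progressions. The main ingredient is a joint equidistribution theorem for Hecke neighbours, which we prove by the polynomial method.
\end{abstract}
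\maketitle

\section{Introduction}
Let $Y_0(N)=\Gamma_0(N)\backslash\mathbb H$ be the modular surface of level $N$ and let
$$X_N=\Gamma_0(N)\backslash\PSL_2(\R)$$
be its unit tangent bundle, with Haar probability measure $\mu$. By Duke's theorem \cite{Du}, the closed geodesics of a large discriminant equidistribute in $X_1$. The sparse equidistribution problems of Michel and Venkatesh \cite{MV} ask how small a part of such a packet still behaves randomly. Subconvexity handles subgroups whose index is a small power of the discriminant \cite{HM,Po}, and the Lindel\"of Hypothesis would reach the square root of the size of the packet.

Nordentoft \cite{No} introduced a split analogue. For $N\mid q$ and $a\in(\Z/q\Z)^\times$, choose a hyperbolic matrix $\psi(a)\in\Gamma_0(q)$ with $\psi(a)\infty\equiv a/q\bmod 1$, and let $\CC_a^\psi(N)\subset X_N$ be its oriented closed geodesic. These geodesics form a \emph{$q$-orbit}. He proved equidistribution when $a$ runs through a coset of a subgroup of size at least $q^\delta$ with $\delta>7/8$, and conjectured that every $\delta>0$ is enough.

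He also showed that the periods over $\CC_a^\psi(N)$ are essentially central values of additive twists, which in weight two are modular symbols. The \emph{fluctuations} of a $q$-orbit are therefore the subject of the conjecture of Mazur and Rubin \cite{MR} that modular symbols with denominator $q$ are asymptotically normal. Petridis and Risager \cite{PR} proved this on average over $q$. Very recently Kim and Lee \cite{KL} proved it for individual $q$, with $a$ running through all of $(\Z/q\Z)^\times$, together with the corresponding law for Euclid's algorithm.

In this paper we show that these Gaussian laws already hold on arithmetic progressions of length $q^\delta$, for every $\delta>0$, and on much shorter ones.

\subsection{Fluctuations of sparse $q$-orbits}
For $(c,q)=1$ and $M\leq q$ put
$$\mathcal A(c,M)=\{cn\bmod q:\ 1\leq n\leq M,\ (n,q)=1\}.$$
Write $c/q=[b_0;b_1,\ldots,b_h]$. A partial quotient larger than $M$ sends all the geodesics of this progression into the cusp together. To account for the time lost there, we define
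$$Q=q\prod_{j\geq1}\min(1,M/b_j),\qquad E_0=\#\{j\geq 1:b_j>\sqrt M\}.$$
Thus $Q=q$ if no partial quotient exceeds $M$, while $Q=M$ if $c=1$. As $q\geq b_1\cdots b_h$, we always have $\max(M,M^{E_0/2})\leq Q\leq q$. Fix $0<\eps<1/4$. Our hypothesis is
\begin{equation}\label{eq:range}
\exp((\log q)^\eps)\leq M\leq q,\qquad E_0\leq(\log Q)^{1/2-\eps}.
\end{equation}
For large $q$, the second condition is automatic if $c=1$. Since $E_0\leq2\log Q/\log M$, it is automatic for \emph{every} $c$ if $M\geq\exp((\log q)^{1/2+2\eps})$.

Write $x\mapsto xa_t$ for the geodesic flow, $\Rightarrow$ for convergence in distribution, and
$$\sigma^2(\phi)=\int_\R\Big(\int_{X_N}\phi(x)\phi(xa_t)\,d\mu(x)-\mu(\phi)^2\Big)dt.$$
The height $\hgt$ in the cusp is defined in Section \ref{sec:heights}.

\begin{thm}\label{thm:first}
Fix $N\geq1$, $C\geq1$ and a Lipschitz function $\phi:X_N\to\R$ with $\phi\ll1/\hgt$. Let $q\to\infty$ through multiples of $N$, let $c$ and $M$ satisfy \eqref{eq:range}, and suppose that $q/C\leq|\tr\psi(a)|\leq Cq$ for all $a$. If $a$ is uniformly distributed in $\mathcal A(c,M)$, then
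$$\frac{\int_{\CC_a^\psi(N)}\phi-2\mu(\phi)\log Q}{\sqrt{\log Q}}\ \Rightarrow\ \NN(0,2\sigma^2(\phi)).$$
\end{thm}

Here the geodesic is traversed with unit speed. The theorem applies to smooth functions of compact support and to real parts of cusp forms of any weight.

\subsection{Modular symbols and continued fractions}
For $f\in S_2(\Gamma_0(N))$ let $\langle r\rangle_f=\Re(2\pi i\int_{i\infty}^rf(z)dz)$ and $\|f\|^2=\int_{Y_0(N)}|f|^2dxdy$. Let $\mathrm{len}(r)$ be the length of the continued fraction of $r$. We write $\mathsf m=12\log2/\pi^2$ and $\mathsf v>0$ for the mean and variance constants in Hensley's central limit theorem for $\mathrm{len}$, in which the denominator is averaged \cite{He,BV}.

\begin{thm}\label{thm:second}
Let $q\to\infty$ through any sequence of integers, let $c$ and $M$ satisfy \eqref{eq:range}, and let $a$ be uniformly distributed in $\mathcal A(c,M)$. Then
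$$\frac{\langle a/q\rangle_f}{\sqrt{\log Q}}\Rightarrow\NN\Big(0,\frac{16\pi^2\|f\|^2}{\mathrm{vol}(Y_0(N))}\Big),\qquad
\frac{\mathrm{len}(a/q)-\mathsf m\log Q}{\sqrt{\log Q}}\Rightarrow\NN(0,\mathsf v).$$
\end{thm}

By the Cram\'er--Wold device, the classes of the $\CC_a^\psi(N)$ in the real homology of the compactified modular curve, divided by $\sqrt{\log Q}$, tend to a non-degenerate Gaussian. The case $M=q$ of Theorem \ref{thm:second} is due to Kim and Lee, and we obtain a new proof of it. The method also applies to the multiples of one irrational number.

\begin{thm}\label{thm:third}
Let $\alpha$ have irrationality exponent $2$, for example a real algebraic irrational, and fix $\delta>0$. Let $n$ be a uniformly distributed integer in $[1,R^\delta]$, and let $k(n\alpha,R)$ be the number of convergents of $n\alpha$ with denominator at most $R$. Then
$$\frac{k(n\alpha,R)-\mathsf m\log R}{\sqrt{\log R}}\Rightarrow\NN(0,\mathsf v),\qquad R\to\infty.$$
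\end{thm}

\subsection{The idea of the proof}
Kim and Lee cut the continued fraction of $a/q$ in half and compare each half with the expansion of a random real number. They decorrelate the halves by a bilinear bound for Kloosterman sums, which rests on Zhang's flattening theorem \cite{Zh}. With $q^\delta$ numerators such a comparison can cover only a fraction $\delta/2$ of the expansion.

We use moments instead. This requires the points $n\alpha+iy_1,\ldots,n\alpha+iy_k$, for well separated $y_i$, to equidistribute \emph{jointly} in $X_N^k$, with a saving of any power of $\log q$, as $n$ runs through integers with a typical factorization.

For $k=1$, the equidistribution of these Kronecker sequences was studied by Marklof and Str\"ombergsson \cite{MS}. Hille \cite{Hi} has recently proved a sparse form of it, and deduced that $\alpha n^2$ has Poissonian pair correlation for Diophantine $\alpha$. He combines Hecke averages on congruence covers with a determinant estimate. For $k=1$ our argument is of the same nature, and we claim no novelty there. Joint equidistribution of torus orbits is usually approached through the classification of joinings \cite{EL} or through automorphic forms \cite{BM}. We argue in three steps.

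First, a point has a reduced basis, which gives a rational point $v\in\mathbf P^1(\mathbb Q)$. Multiplication by a prime $p$ moves the point to its Hecke neighbour with label $v\bmod p$. We show that after multiplication by $k$ random primes of very different sizes, the tuple $(v_1,\ldots,v_k)$ is unlikely to lie on any given hypersurface of moderate degree (Proposition \ref{prop:escape}). This is the main new step. It is in the spirit of the escape from subvarieties of Eskin--Mozes--Oh \cite{EMO}, although here the available moves depend on the current position.

Second, Walsh's extension \cite{Wa} of the larger sieve \cite{Ga} says that rational points which are concentrated modulo many primes lie on a hypersurface. Hence, after one more prime, our tuple is unlikely to lie in any set of very small Haar measure, even on a congruence cover.

Third, the average of a test function over multiplication by some still smaller primes is nearly constant outside a set of very small measure. Averaging of this kind goes back to Linnik, see also \cite{Ve}. The required prime factors of $n$ are extracted by the Tur\'an--Kubilius argument, as in \cite{Ka}.

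\subsection{Final remarks}
Our theorems reach every exponent $\delta>0$, but for progressions through $0$. We do not prove Nordentoft's conjecture on subgroups, since a sparse subgroup need not contain small primes. We also obtain no rate of convergence. The lower bound in \eqref{eq:range} is probably not optimal.

\begin{conj}
If the partial quotients of $c/q$ are bounded, then Theorem \ref{thm:second} holds whenever $M\leq q$ and $\log M/\log\log q\to\infty$.
\end{conj}

\section{Background}
\subsection{Heights}\label{sec:heights}
Let $G=\PSL_2(\R)$. A real matrix of positive determinant is rescaled to determinant one when viewed in $G$. Put
$$g(x,y)=\begin{psmallmatrix}y^{1/2}&xy^{-1/2}\\0&y^{-1/2}\end{psmallmatrix},\qquad a_t=g(0,e^{-t}),\qquad\tau_n=g(0,n).$$
Then $g(x,y)a_t=g(x,ye^{-t})$ and $\tau_ng(x,y)=g(nx,ny)$. We identify $G$ with the unit tangent bundle of $\mathbb H$ so that $g(x,y)$ is the \emph{downward} unit vector at $x+iy$.

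The height of $g$ is
$$\hgt(g)=\max_{0\neq z\in\Z^2}|zg|^{-2},$$
where vectors are rows. The logarithm of the height is $1$-Lipschitz along geodesics. Since $\Z^2\tau_n=n^{-1/2}(n\Z\times\Z)$, we have
\begin{equation}\label{eq:htn}
\hgt(g)/n\leq\hgt(\tau_ng)\leq n\hgt(g).
\end{equation}
On a geodesic segment along which $\hgt>1$, the shortest vector does not change, and so
\begin{equation}\label{eq:excursion}
\hgt(ga_t)=h_0/\cosh(t-t_0)\quad\text{or}\quad\hgt(ga_t)=e^{\pm(t-t_0)}.
\end{equation}
We also recall that a unimodular lattice has $O(1+R^2)$ primitive vectors of length at most $R$.

\subsection{Hecke operators}
We write $\mu$ for the Haar probability measure on any $X_{N'}^k$. For $p\nmid N'$ define
$$T_p\phi(g)=\frac1{p+1}\sum_{\gamma\in\Gamma_0(pN')\backslash\Gamma_0(N')}\phi(\tau_p\gamma g)$$
on $L^2(X_{N'})$, and use the same letter for the $k$-th tensor power acting on $L^2(X_{N'}^k)$. The known bounds towards the Ramanujan conjecture \cite{KS} give
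\begin{equation}\label{eq:gap}
\|T_p\Psi-\mu(\Psi)\|_2\leq2p^{-1/4}\|\Psi\|_2,
\end{equation}
uniformly in $N'$ and $k$.

Let $\Psi$ be a real function on $X_N^k$, and let $d$ be squarefree and prime to $N$, with $Nd\mid N'$. Then $\Psi_d(g)=\Psi(\tau_dg)$ is a function on $X_{N'}^k$ with the same distribution as $\Psi$. For two such integers $d,d'$, the normalized operator of the double coset of $\tau_d\tau_{d'}^{-1}$ is $T_e=\prod_{p\mid e}T_p$, where $e=dd'/(d,d')^2$. Therefore
\begin{equation}\label{eq:corr}
\langle\Psi_d,\Psi_{d'}\rangle=\langle T_e\Psi,\Psi\rangle.
\end{equation}

\subsection{The geodesic flow}
Fix a left invariant Riemannian metric on $G$ and the maximum metric on $G^k$. Let $\OO_\delta$ be the open ball of radius $\delta$ about the identity, and put
$$\osc_\delta\Psi(x)=\sup_{h\in\OO_\delta}|\Psi(xh)-\Psi(x)|.$$

\begin{defi}
A bounded Borel function $\phi:X_N\to\R$ is \emph{regular} if $\mu(\osc_\delta\phi)\ll\delta^\kappa$ for some $\kappa>0$. It is \emph{admissible} if moreover the integrals of $|\phi|$ over geodesic segments along which $\hgt>1$ are bounded.
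\end{defi}

By \eqref{eq:excursion}, the functions in Theorem \ref{thm:first} are admissible. If $\phi$ is regular, then
\begin{equation}\label{eq:osc}
\mu\big(\osc_\delta(\phi(\cdot\,a_t))\big)\ll(e^{|t|}\delta)^\kappa.
\end{equation}
We use exponential mixing of all orders \cite[Theorem 1.1]{BEG}: for each $k$ there are $\delta_k>0$ and a Sobolev norm $\mathcal S$ such that
\begin{equation}\label{eq:BEG}
\int\prod_{i=1}^k\phi_i(xa_{t_i})\,d\mu(x)-\prod_{i=1}^k\mu(\phi_i)\ll e^{-\delta_k\min_{i\neq j}|t_i-t_j|}\prod_{i=1}^k\mathcal S(\phi_i)
\end{equation}
for $\phi_i\in C_c^\infty(X_N)$. The second part of the next lemma is the cumulant argument of Bj\"orklund and Gorodnik \cite{BG}.

\begin{lemma}\label{lem:flow}
Let $\phi$ be regular.
\begin{enumerate}
\item For each $K$ there is $C>K$ with the following property. Let $\rho\geq1$, and let at most $K$ numbers $t_i$ be split into groups of diameter at most $K\rho$ and mutual distance at least $C\rho$. Then $\int\prod_i\phi(xa_{t_i})d\mu$ equals the product of the corresponding integrals for the groups, up to $O(e^{-\rho})$.
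\item Let $\TT\subset\R$ be a union of $o(|\TT|)$ bounded intervals, with $|\TT|\to\infty$. Then every moment of $|\TT|^{-1/2}\int_\TT(\phi(xa_t)-\mu(\phi))dt$ with respect to $\mu$ tends to that of $\NN(0,\sigma^2(\phi))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a group with least element $t^*$, consider $\prod\phi(xa_{t_i-t^*})$, the product being over the group. Mollify it at scale $e^{-(K+1/\kappa)\rho}$ and cut it off smoothly at height $e^\rho$. By \eqref{eq:osc} this changes it by $O(e^{-\rho})$ in $L^1$. The new function is bounded and has Sobolev norm $e^{O(\rho)}$. Now (1) follows from \eqref{eq:BEG} if $C$ is large.

For (2), take $t_1\leq\cdots\leq t_K$ with $\Delta=t_K-t_1$ large. One of the intervals $(\Delta C^{-i-1},\Delta C^{-i}]$, $1\leq i\leq K$, contains no gap $t_{j+1}-t_j$, and the largest gap exceeds $\Delta/C$. So (1) applies with $\rho=\Delta C^{-i-1}$ and at least two groups, and it applies to every subset of the $t_j$. A joint cumulant vanishes when the variables split into independent groups. Hence the joint cumulant of the $\phi(xa_{t_j})$ is $O(\exp(-\Delta C^{-K-1}))$.

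It follows that each cumulant of $\int_\TT\phi(xa_t)dt$ is $O(|\TT|)$. Since $|\TT\cap(\TT+t)|/|\TT|\to1$ for fixed $t$, the variance is $(\sigma^2(\phi)+o(1))|\TT|$. This proves (2).
\end{proof}

\section{Multiplication by primes}
From now on $\ell$ is a large parameter, which will be comparable to $\log q$. We fix $0<\eta<1/5$ and $A\geq1$, and put
$$\lambda=\log\ell,\qquad Y=\ell^{A+4}.$$
Implied constants, and the meaning of ``large'', may depend on $N,\eta,A$, the number $k$ of points, and the fixed function $\phi$ if there is one. A \emph{block of scale $P$} is a set of at least $P/\ell^3$ primes in $[P,2P]$, where $P\geq\exp(\ell^\eta)$. Random primes are always independent and uniformly distributed in the indicated sets.

\subsection{Control of the height}
\begin{lemma}\label{lem:step}
Let $g=g(x,y)$ with $y\geq e^{-\ell}$, and let $Z,P\geq2$. The number of primes $p\in[P,2P]$ with $py\leq1$ and
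$$\hgt(\tau_pg)>\max(Z,\hgt(g)/p)$$
is $O(\ell(1+P/Z))$.
\end{lemma}

\begin{proof}
We have $\hgt(\tau_pg)=p|zg|^{-2}$ for a primitive vector $z=(z_1,z_2)$ of the lattice $p\Z\times\Z$. If $z\in p\Z^2$, this is at most $\hgt(g)/p$. If $z_1=0$, it is $py\leq1$. So for the primes in question, $z$ is primitive in $\Z^2$, $z_1\neq0$ and $|zg|^2<p/Z$. There are $O(1+P/Z)$ such vectors. Each has $z_1^2y<p\leq1/y$, so $|z_1|\leq e^\ell$, and $p$ is one of the $O(\ell)$ prime factors of $z_1$.
\end{proof}

\begin{lemma}\label{lem:cusp}
Let $g=g(x,y)$ with $e^{-\ell}\leq y\leq1/M$, and let $Z\geq2$. Write $m_0$ for the largest divisor of $m$ with no prime factor above $Z$. Then
$$\hgt(\tau_mg)\leq\max(Z,m_0^2\hgt(g)/m)$$
for all but $O(M\ell^3/Z)$ integers $m\leq M$.
\end{lemma}

\begin{proof}
Call a prime $p\in(Z,M/n]$ bad for $n$ if $\hgt(\tau_{np}g)>\max(Z,\hgt(\tau_ng)/p)$. By Lemma \ref{lem:step} and a dyadic decomposition, the sum of $1/p$ over these primes is $O(\ell^2/Z)$. Summing $M/(np)$ over $n\leq M$, we see that $O(M\ell^3/Z)$ integers $m\leq M$ have a divisor $np$ with $p$ bad for $n$. For any other $m$, start from $\hgt(\tau_{m_0}g)\leq m_0\hgt(g)$ and multiply by the remaining prime factors one at a time.
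\end{proof}

\begin{defi}
A tuple $\mathbf g=(g(x_i,y_i))_{i\leq k}$ is \emph{$W$-separated} if its entries have height at most $Y$ and
$$y_1\leq1/W,\qquad y_{i+1}\leq y_i/W,\qquad y_k\geq e^{-\ell}.$$
\end{defi}

We let $\tau_n$ act on each entry. Applying Lemma \ref{lem:step} with $Z=Y$ to one prime at a time gives the following.

\begin{lemma}\label{lem:stay}
Let $n$ be a product of a bounded number of random primes from blocks. If $\hgt(g(x,y))\leq Y$, $y\geq e^{-\ell}$ and $ny\leq1$ always, then $\hgt(\tau_ng(x,y))\leq Y$ with probability $1-O(\ell^{-A})$.
\end{lemma}

\subsection{Reduced bases}
For each $g\in\SL_2(\R)$ fix a factorization $g=\gamma\omega$, with $\gamma\in\SL_2(\Z)$ and $\omega i$ in the standard fundamental domain. Then $\|\omega^{\pm1}\|\ll\hgt(g)^{1/2}$. Define the primitive vector
$$v(g)=(0,1)\gamma.$$
If $g=g(x,y)$, then $v(g)\omega=(0,y^{-1/2})$. So if also $\hgt(g)\leq Y$, we have
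\begin{equation}\label{eq:sizev}
(Yy)^{-1/2}\ll|v(g)|\ll(Y/y)^{1/2}.
\end{equation}
Suppose that $g=\gamma\omega$ and $\tau_pg=\gamma'\omega'$ both have height at most $Y$. The integer matrix
$$B_p=\gamma^{-1}\begin{psmallmatrix}1&0\\0&p\end{psmallmatrix}\gamma'=\sqrt p\,\omega\omega'^{-1}$$
satisfies
\begin{equation}\label{eq:B}
\det B_p=p,\qquad\|B_p\|\ll Y\sqrt p,\qquad v(g)B_p=p\,v(\tau_pg).
\end{equation}
For tuples we use this notation entry by entry.

\section{Escape from hypersurfaces}
By a \emph{form} we mean a complex polynomial in $k$ row vectors $z_1,\ldots,z_k\in\C^2$ which is homogeneous in each of them. Its \emph{degree} is the largest of its $k$ partial degrees. For a tuple $\mathbf B=(B_1,\ldots,B_k)$ of invertible matrices put $F^{\mathbf B}(\mathbf z)=F(z_1B_1,\ldots,z_kB_k)$.

\subsection{Symmetries of a hypersurface}
We first show that the matrices \eqref{eq:B} rarely move a hypersurface to the same place.

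\begin{lemma}\label{lem:rigid}
Let $P\geq\exp(\ell^\eta)$, and let $v_1,\ldots,v_k\in\Z^2$ be primitive with
$$|v_1|\geq P^7,\qquad|v_{i+1}|\geq P^7|v_i|,\qquad|v_k|\leq e^\ell.$$
Let $\QQ$ be a set of primes in $[P,2P]$. For each $p\in\QQ$ let $\mathbf B_p=(B_{p,i})_{i\leq k}$ consist of integer matrices with
$$\det B_{p,i}=p,\qquad\|B_{p,i}\|\ll Y\sqrt P,\qquad v_iB_{p,i}\equiv0\bmod p.$$
If $F$ is a non-constant form and the forms $F^{\mathbf B_p}$, $p\in\QQ$, are all proportional, then $|\QQ|\ll\ell Y\sqrt P$.
\end{lemma}

\begin{proof}
Fix $p_0\in\QQ$. For $p\neq p_0$ put $S_{p,i}=p_0B_{p,i}B_{p_0,i}^{-1}$. This is an integer matrix with entries $O(P^2)$ and determinant $pp_0$. It has rank one modulo $p$, and its left kernel modulo $p$ is spanned by $v_i$.

The tuples $(S_{p,i})_i$ preserve the zero set of $F^{\mathbf B_{p_0}}$ in $\mathbf P^1(\C)^k$. They therefore lie in a proper Zariski closed subgroup $\mathcal G$ of $\PGL_2(\C)^k$. A subgroup of a product of perfect groups which surjects onto every factor and every pair of factors is the whole product \cite[Lemma 5.2.2]{Ri}. The group $\PGL_2(\C)$ is simple and its algebraic automorphisms are inner. So Goursat's lemma leaves two cases.

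\smallskip
\emph{Case 1: for some $i<j$, the image of $\mathcal G$ in the factors $i,j$ is the graph of an inner automorphism.} Comparing determinants, we find $h\in\mathrm{GL}_2(\C)$ with $hS_{p,j}=\pm S_{p,i}h$ for all $p$, the sign depending on $p$. With these signs fixed, this is a homogeneous linear system in four unknowns with integer coefficients $O(P^2)$. By Cramer's rule we may replace $h$ by a non-zero integer solution, possibly singular, with entries $O(P^6)$.

Now $v_ihS_{p,j}=\pm v_iS_{p,i}h\equiv0\bmod p$, so $p$ divides $\det(v_ih,v_j)$. This integer is non-zero. Indeed, $v_ih\neq0$ because $v_i$ is primitive and longer than the columns of $h$. Also $v_ih$ is shorter than the primitive vector $v_j$, so the two are not parallel. As the determinant is $e^{O(\ell)}$, we get $|\QQ|\ll\ell$.

\smallskip
\emph{Case 2: the image of $\mathcal G$ in some factor $i$ is proper.} We drop the index $i$. A proper closed subgroup of $\PGL_2(\C)$ lies in a Borel subgroup or in the normalizer of a torus, or is isomorphic to $A_4$, $S_4$ or $A_5$. In each case it has an orbit of at most $12$ points on $\mathbf P^1(\C)$. Take $\beta$ in this orbit. For at least a twelfth of the primes, $\beta B_p$ is the same point of $\mathbf P^1(\C)$. Keep only these primes and choose $p_0$ anew among them. Then every $S_p$ fixes $\beta$.

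Consider the integral binary quadratic form $R_p(z)=\det(zS_p,z)$. It vanishes at $\beta$, and $p\mid R_p(v)$. It is not zero modulo $p$, because $S_p$ has rank one modulo $p$ and so is not scalar there.

If $\beta$ is not rational, let $R$ be the primitive irreducible form vanishing at $\beta$. Then $R_p$ is a multiple of $R$ by an integer prime to $p$. Hence $p$ divides the non-zero integer $R(v)$, which is $e^{O(\ell)}$, and $|\QQ|\ll\ell$.

If $\beta$ is rational, represent it by a primitive vector. As it is a root of $R_p$, we have $|\beta|\ll P^2$. Write $\beta S_p=\theta_p\beta$. Both eigenvalues of $S_p$ are integers, so $\theta_p\mid pp_0$. If $p\mid\theta_p$, then $\beta$ lies in the left kernel of $S_p$ modulo $p$, and $p\mid\det(\beta,v)\neq0$. This accounts for $O(\ell)$ primes.

For the remaining primes $\theta_p\in\{\pm1,\pm p_0\}$, so the vector $\beta B_p=\theta_p\beta B_{p_0}/p_0$ takes at most four values. The first column $u_p$ of $B_p$ thus lies on one of four lines, and takes $O(Y\sqrt P)$ values. The integer $vu_p$ is divisible by $p$. It is non-zero, since $v$ is primitive and $0<|u_p|<|v|$. Each value of $u_p$ therefore accounts for $O(\ell)$ primes, which proves the lemma.
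\end{proof}

\subsection{The escape estimate}
\begin{prop}\label{prop:escape}
Let $p_1,\ldots,p_k$ be random primes from blocks of scales $P_1,\ldots,P_k$, with $P_{j+1}\geq P_j^\lambda$. Let $\mathbf g$ be a $P_k^\lambda$-separated $k$-tuple. Then every non-zero form $F$ of degree at most $P_1^{1/4}$ satisfies
$$\Prob\big(F(v(\tau_{p_1\cdots p_k}\mathbf g))=0\big)\ll\ell^{-A}.$$
\end{prop}

\begin{proof}
We use induction on $k$. Put $P=P_1$, $\mathbf g^*=\tau_{p_2\cdots p_k}\mathbf g$ and $\mathbf v=v(\mathbf g^*)$. The irreducible factors of $F$ are forms, and there are at most $kP^{1/4}$ of them. Let $\mathcal F$ consist of all $F_0^{\mathbf B}$, where $F_0$ is one of these factors and $\mathbf B$ is a tuple of non-singular integer matrices with entries at most $P$ in absolute value. This is a family of $P^{O(1)}$ irreducible forms. Call $\mathbf v$ \emph{exceptional} if it is a zero of two non-proportional members of $\mathcal F$.

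For any two such members, there is a non-zero form in $z_1,\ldots,z_{k-1}$, of degree at most $P$, which vanishes at their common zeros in $\mathbf P^1(\C)^k$. If one of the two does not involve $z_k$, take that one. Otherwise take their resultant with respect to $z_k$, which is non-zero by Gauss's lemma. The product over all pairs is a non-zero form of degree $P^{O(1)}$, independent of the random primes, which vanishes at every exceptional $\mathbf v$.

For $k=1$ this form is a constant, so no $\mathbf v$ is exceptional. For $k\geq2$ its degree is at most $P_2^{1/4}$. The induction hypothesis, applied to the first $k-1$ entries of $\mathbf g$ and the primes $p_2,\ldots,p_k$, shows that $\mathbf v$ is exceptional with probability $O(\ell^{-A})$.

By Lemma \ref{lem:stay} we may also discard the event that an entry of $\mathbf g^*$ or $\tau_{p_1}\mathbf g^*$ has height above $Y$. Fix a remaining $\mathbf g^*$. By \eqref{eq:sizev} and the separation, $\mathbf v$ satisfies the size conditions of Lemma \ref{lem:rigid}. If $F(v(\tau_p\mathbf g^*))=0$, then \eqref{eq:B} gives $F_0^{\mathbf B_p}(\mathbf v)=0$ for some irreducible factor $F_0$. As $\mathbf v$ is not exceptional, all the forms $F_0^{\mathbf B_p}\in\mathcal F$ arising in this way are proportional. By Lemma \ref{lem:rigid}, each $F_0$ occurs for $O(\ell Y\sqrt P)$ primes. So the proportion of such $p$ in the block is
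$$\ll P^{1/4}\cdot\ell Y\sqrt P\cdot\ell^3/P\ll\ell^{-A}.\qedhere$$
\end{proof}

\section{From hypersurfaces to equidistribution}
\subsection{The polynomial method}
The following lemma is a version of Walsh's argument \cite{Wa}. We include the proof, since we need it for measures and for a single block. Put $A'=A+k(A+5)$.

\begin{lemma}\label{lem:walsh}
Let $\PP$ be a block of scale $P$. For $p\in\PP$ let $\Omega_p\subset\mathbf P^1(\F_p)^k$ have at most $\ell^{-A'}P^k$ elements. Let $\nu$ be a probability measure on $k$-tuples of primitive vectors of length at most $e^\ell$. Suppose that each tuple in its support reduces into $\Omega_p$ for at least $\ell^{-A}|\PP|$ primes $p\in\PP$. Then some non-zero form of degree at most $P$ vanishes on a set of $\nu$-measure at least $1/2$.
\end{lemma}

\begin{proof}
Let $H=\lceil4(P\ell^{-A-5})^k\rceil$, and sample $\mathbf z,\mathbf z_1,\ldots,\mathbf z_H$ independently from $\nu$. Consider a class in $\mathbf P^1(\F_p)^k$ of measure $\theta$. The probability that it contains $\mathbf z$ but no $\mathbf z_j$ is $\theta(1-\theta)^H\leq1/H$. So the expected number of $p$ for which $\mathbf z$ reduces to a class in $\Omega_p$ containing no $\mathbf z_j$ is at most $\ell^{-A}|\PP|/4$.

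Fix the $\mathbf z_j$ so that this bound holds for the expectation over $\mathbf z$. By Markov's inequality, there is a set of $\nu$-measure at least $1/2$ each of whose elements is congruent to some $\mathbf z_j$ in $\mathbf P^1(\F_p)^k$ for at least $\ell^{-A}|\PP|/2$ primes.

Let $D=\lceil(2H)^{1/k}\rceil\ll P\ell^{-A-5}$. There are $(D+1)^k\geq2H$ monomials of degree $D$ in each vector, and their values on the support are at most $e^{kD\ell}$. By Siegel's lemma there is a non-zero integral form $F$ of this degree, with coefficients at most $(D+1)^ke^{kD\ell}$, which vanishes at all $\mathbf z_j$. For $\mathbf z$ in the above set, $|F(\mathbf z)|\leq\exp(O(P\ell^{-A-4}))$. On the other hand $F(\mathbf z)$ is divisible by at least $P\ell^{-A-3}/2$ distinct primes. Hence $F(\mathbf z)=0$.
\end{proof}

\subsection{Sets of small measure}
For the rest of this section, let $\Lambda\geq\exp(\ell^\eta)$. Let $n=p_0p_1\cdots p_k$ be a product of random primes from blocks $\PP_j$ of scales $P_j$, and assume that
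\begin{equation}\label{eq:ladder}
P_0\geq\Lambda^{\sqrt\lambda},\qquad P_{j+1}\geq P_j^\lambda,\qquad\mathbf g\text{ is a $P_k^\lambda$-separated $k$-tuple}.
\end{equation}

\begin{prop}\label{prop:flat}
Let $N'\leq\Lambda$ and $\BB\subset X_{N'}^k$, and put $\BB^+=\BB\OO_{1/\Lambda}$. If $\mu(\BB^+)\leq\ell^{-A'-1}$, then the image of $\tau_n\mathbf g$ in $X_{N'}^k$ lies in $\BB$ with probability $O(\ell^{-A})$.
\end{prop}

\begin{proof}
Write $\mathbf g^*=\tau_{p_1\cdots p_k}\mathbf g=\gamma\omega$, with $\gamma\in\SL_2(\Z)^k$ and $\omega$ reduced. By Lemma \ref{lem:stay} we may assume that all heights are at most $Y$. Divide the possible $\mathbf g^*$ into $\Lambda^{O(1)}$ cells, in each of which $\gamma\bmod N'$ is constant and $\omega$ varies in a set of diameter less than $1/(2\Lambda)$.

Fix a cell and an element $\gamma_0\omega_0$ of it, with image $x_0\in X_{N'}^k$. For $p\in\PP_0$ and $\xi\in\mathbf P^1(\F_p)^k$, choose $\gamma_\xi\in\SL_2(\Z)^k$ congruent to $\gamma_0$ modulo $N'$, with bottom rows reducing to $\xi$. Let $x_\xi\in X_{N'}^k$ be the image of $\tau_p\gamma_\xi\omega_0$. These are the $(p+1)^k$ points over which $T_p$ averages at $x_0$. Define
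$$\Omega_p=\{\xi:x_\xi\in\BB\OO_{1/(2\Lambda)}\}.$$
If $\mathbf g^*=\gamma\omega$ is in the cell and $v(\mathbf g^*)$ reduces to $\xi$, then $\gamma\gamma_\xi^{-1}\in\Gamma_0(pN')^k$. So the image of $\tau_p\mathbf g^*$ is $x_\xi\omega_0^{-1}\omega$, and it can lie in $\BB$ only if $\xi\in\Omega_p$.

On the set $x_0\OO_{1/(2\Lambda)}$ we have $T_p1_{\BB^+}\geq|\Omega_p|/(p+1)^k$. This set has measure at least $\Lambda^{-O(1)}$, because $N',Y\leq\Lambda$. Averaging over it and using Cauchy--Schwarz and \eqref{eq:gap}, we find
$$\frac{|\Omega_p|}{(p+1)^k}\leq\mu(\BB^+)+p^{-1/4}\Lambda^{O(1)}.$$
By \eqref{eq:ladder} this gives $|\Omega_p|\leq\ell^{-A'}P_0^k$.

Call $\mathbf g^*$ \emph{bad} if $\tau_p\mathbf g^*$ lies in $\BB$ for at least $\ell^{-A}|\PP_0|$ primes $p\in\PP_0$. It remains to bound the probability of this event. For each cell containing a bad point, apply Lemma \ref{lem:walsh} to the law of $v(\mathbf g^*)$ conditioned on $\mathbf g^*$ being bad and in that cell. The length condition holds by \eqref{eq:sizev}. The product $F$ of the resulting forms has degree at most $\Lambda^{O(1)}P_0\leq P_1^{1/4}$. Proposition \ref{prop:escape} now yields
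$$\Prob(\mathbf g^*\text{ is bad})\leq2\,\Prob(F(v(\mathbf g^*))=0)+O(\ell^{-A})\ll\ell^{-A}.\qedhere$$
\end{proof}

\subsection{Joint equidistribution}
\begin{thm}\label{thm:joint}
Assume \eqref{eq:ladder}, and fix an integer $s\geq(2A+A'+2)/\eta$. Let $\DD_1,\ldots,\DD_s$ be disjoint sets, each consisting of $\lceil\ell^\eta\rceil$ primes larger than $\exp(\ell^\eta)$. Suppose that the product $N'$ of $N$ and all these primes is at most $\Lambda$. Let $d=d_1\cdots d_s$ with $d_j\in\DD_j$ random. If $\Psi:X_N^k\to[-1,1]$ is a Borel function with $\mu(\osc_{1/\Lambda}\Psi)\leq\exp(-\ell^\eta)$, then
$$\EE\,\Psi(\tau_{dn}\mathbf g)=\mu(\Psi)+O(\ell^{-A}).$$
\end{thm}

\begin{proof}
Consider $\Phi=\EE_d\Psi_d-\mu(\Psi)$, a function on $X_{N'}^k$. Expand $\|\Phi\|_2^2$ as an average over pairs $d,d'$. The diagonal has weight at most $\ell^{-s\eta}$, and the other terms are $O(\exp(-\ell^\eta/4))$ by \eqref{eq:corr} and \eqref{eq:gap}. So $\|\Phi\|_2^2\ll\ell^{-s\eta}$. Also $\mu(\osc_{1/\Lambda}\Phi)\leq\exp(-\ell^\eta)$.

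Let $\BB=\{|\Phi|>2\ell^{-A}\}$. At each point of $\BB^+$, either $|\Phi|$ or $\osc_{1/\Lambda}\Phi$ exceeds $\ell^{-A}$. Hence
$$\mu(\BB^+)\ll\ell^{2A-s\eta}+\ell^A\exp(-\ell^\eta)\ll\ell^{-A'-2}.$$
Proposition \ref{prop:flat} gives $\EE_n\Phi(\tau_n\mathbf g)\ll\ell^{-A}$, as required.
\end{proof}

\section{Proof of the central limit theorems}
All the results of the introduction follow from the next theorem.

\begin{thm}\label{thm:main}
Fix $0<\eps<1$ and an admissible function $\phi$ on $X_N$. Let $\alpha\in\R$, $T>0$ and positive integers $M,q$ depend on $\ell\to\infty$, with
$$T+\log M\leq\ell,\qquad\log q\leq\ell,\qquad\log M\geq\ell^\eps.$$
Put $g_t=g(\alpha,e^{-t})$ and $I=[\log M,T+\log M]$. Let $L$ be the measure of $\{t\in I:\hgt(g_t)\leq M\}$, and let $E-1$ be the number of components of $\{t\in I:\hgt(g_t)>\sqrt M\}$. Suppose that $E\ell^\eps\leq\sqrt L$. If $n$ is uniformly distributed among the integers in $[1,M]$ prime to $q$, then
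$$\frac1{\sqrt L}\Big(\int_0^T\phi(g(n\alpha,e^{-t}))dt-L\mu(\phi)\Big)\Rightarrow\NN(0,\sigma^2(\phi)).$$
\end{thm}

For the proof put $\eta=\eps/5$ and $w=\ell^{4\eta}$, so that $w=o(\log M)$ and $Ew=o(\sqrt L)$. Fix an even integer $K$, the number of moments to be computed. Put $A=K+1$ and $r=K(K+1)$, and take $s$ as in Theorem \ref{thm:joint} for $k=K$.

\subsection{Factoring a typical integer}
Put $U_j=\ell^{3\eta}\lambda^{3j}$ and consider the disjoint ranges
$$I_j=\big(e^{\lambda U_j},e^{\lambda^2U_j}\big]\quad(1\leq j\leq r),\qquad
I_j'=\big(e^{\ell^\eta\lambda^j},e^{\ell^\eta\lambda^{j+1}}\big]\quad(1\leq j\leq s).$$
A product of one number from each range is at most $e^{w/10}$. We ignore the primes dividing $q$, of which at most $\ell$ lie in these ranges.

Cut each $I_j$ into intervals $(P,(1+1/\ell)P]$. By the prime number theorem with its classical error term, the primes in such an interval form a block. Cut the primes of each $I_j'$ into runs of $\lceil\ell^\eta\rceil$ consecutive ones. Within a run the ratios are again at most $1+1/\ell$. Discard the incomplete last piece of each range. The sum $h$ of $1/p$ over the remaining primes of any one range tends to infinity.

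\begin{lemma}\label{lem:factor}
Up to $o(1)$ in total variation, the law of $n$ is a mixture of laws of products $mn'$ of the following kind. For some blocks $\PP_j\subset I_j$ and runs $\DD_j\subset I_j'$, we have
$$n'=p_1\cdots p_rd_1\cdots d_s,\qquad p_j\in\PP_j,\quad d_j\in\DD_j\text{ random}.$$
Independently, $m$ is uniform among the integers in $[1,M']$ prime to $q$, for some $M'\in[Me^{-w/10},M]$.
\end{lemma}

\begin{proof}
Uniformly for $x\geq\sqrt M$, there are $(1+o(1))x\varphi(q)/q$ integers up to $x$ prime to $q$. To see this, apply the fundamental lemma of the sieve to the prime factors of $q$ below $\ell^3$. The others remove $O(x/\ell^2)$ integers, while $\varphi(q)/q\gg1/\lambda$.

Let $\varrho(n)$ be the number of ways to choose a prime factor of $n$ from each range. The above estimate gives
$$\EE\varrho=(1+o(1))\prod h,\qquad\EE\varrho^2\leq(1+o(1))\prod(h^2+h),$$
the products being over the ranges. So $\varrho/\EE\varrho\to1$ in $L^2$, and we may weight $n$ by $\varrho$. This amounts to choosing $(m,p_1,\ldots,d_s)$ uniformly subject to $(m,q)=1$ and $mn'\leq M$.

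Condition on the blocks and runs containing the primes, and let $M'$ be $M$ divided by the largest possible value of $n'$. Every tuple with $m\leq M'$ occurs, and every tuple that occurs has $m\leq(1+o(1))M'$. So the tuples with $m>M'$ have probability $o(1)$.
\end{proof}

\subsection{Correlations}
\begin{prop}\label{prop:corr}
Let $n'$ be as in Lemma \ref{lem:factor} and let $\phi$ be regular. Let $x\in\R$ and $w\leq t_1\leq\cdots\leq t_j\leq\ell$, where $j\leq K$, and suppose that $\hgt(g(x,e^{-t_i}))\leq Y$ for all $i$. Then
$$\EE\prod_{i=1}^j\phi(\tau_{n'}g(x,e^{-t_i}))=\int\prod_{i=1}^j\phi(za_{t_i})\,d\mu(z)+O(\ell^{-A}).$$
\end{prop}

\begin{proof}
We may assume that $|\phi|\leq1$. The $K$ intervals $[U_b,U_{b+K+1})$ with $b=1,K+2,\ldots,r-K$ are disjoint, so one of them contains none of the gaps $t_{i+1}-t_i$. Fix this $b$. The times split into $k\leq K$ groups of diameter at most $KU_b$ and mutual distance at least $U_{b+K+1}$. Let $t_1^*<\cdots<t_k^*$ be their least elements, and put
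$$\Psi(z_1,\ldots,z_k)=\prod_{u=1}^k\ \prod_{i\text{ in group }u}\phi(z_ua_{t_i-t_u^*}),\qquad\Lambda=e^{(K+1)U_b}.$$
By \eqref{eq:osc} we have $\mu(\osc_{1/\Lambda}\Psi)\ll e^{-\kappa U_b}$, which is below $\exp(-\ell^\eta)$. The level $N'$ of Theorem \ref{thm:joint} satisfies $\log N'\ll\ell^{2\eta}\lambda^{s+1}$, so $N'\leq\Lambda$.

Condition on the product $n''$ of the primes $p_i$ with $i\notin\{b,\ldots,b+k\}$, and let
$$\mathbf g=(\tau_{n''}g(x,e^{-t_u^*}))_{u\leq k}.$$
By Lemma \ref{lem:stay} its entries have height at most $Y$ with probability $1-O(\ell^{-A})$. In that case $\mathbf g$ is $\exp(U_{b+K+1})$-separated, since $n''e^{-t_1}\leq e^{-9w/10}$ and $U_{r+1}=o(w)$.

The scales satisfy $\lambda U_i\leq\log P_i\leq\lambda^2U_i=U_{i+1}/\lambda$. So \eqref{eq:ladder} holds for the blocks $\PP_b,\ldots,\PP_{b+k}$. By Theorem \ref{thm:joint} the expectation is $\mu(\Psi)+O(\ell^{-A})$. By Lemma \ref{lem:flow}(1) with $\rho=U_b$, $\mu(\Psi)$ is the required integral up to $O(e^{-U_b})$.
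\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let
$$\TT=\{t\in I:\ t\geq\log M+w,\ \hgt(g_t)\leq Me^{-w}\}.$$
By \eqref{eq:excursion}, this is a union of at most $E$ intervals, and the set of $t\in I\setminus\TT$ with $\hgt(g_t)\leq M$ has measure $O(Ew)$. In particular $|\TT|=L+o(\sqrt L)$. Where $\hgt(g_t)>M$, we have $\hgt(\tau_ng_t)>1$ by \eqref{eq:htn}. With probability $1-o(1)$ we have $n\geq Me^{-w}$, and then admissibility gives
$$\int_0^T\phi(g(n\alpha,e^{-t}))dt=\int_{\log n}^{T+\log n}\phi(\tau_ng_t)dt=\int_\TT\phi(\tau_ng_t)dt+O(Ew).$$
So it suffices to find the limit law of
$$Z(n)=|\TT|^{-1/2}\int_\TT(\phi(\tau_ng_t)-\mu(\phi))dt,$$
which does not depend on $K$.

Write $n=mn'$ as in Lemma \ref{lem:factor}. We claim that with probability $1-o(1)$,
\begin{equation}\label{eq:goodm}
\hgt(\tau_mg_t)\leq Y\quad\text{for all }t\in\TT.
\end{equation}
Choose $O(\ell)$ points of $\TT$ so that each $t\in\TT$ is within distance $1$ of one of them. Apply Lemma \ref{lem:cusp} at these points, with $M'$ in place of $M$ and the threshold $Y/3$. This excludes $O(M'\ell^{-A})$ values of $m$. The mean of $\log m_0$ over $m\leq M'$ is $O(\log Y)$, so only $O(M'\lambda/w)$ values have $m_0>e^{w/10}$ or $m<Me^{-w/5}$. Both counts are $o(M'\varphi(q)/q)$. For all other $m$ we have $m_0^2\hgt(g_t)/m\leq1$ on $\TT$. Hence the height is at most $Y/3$ at the chosen points, which proves the claim.

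Fix $m$ satisfying \eqref{eq:goodm}. For $t\in\TT$ we have $\tau_mg_t=g(m\alpha,e^{-(t-\log m)})$ with $w\leq t-\log m\leq\ell$. Apply Proposition \ref{prop:corr} to $\phi-\mu(\phi)$ and integrate over $\TT^j$. For $j\leq K$, we find that $\EE_{n'}Z(mn')^j$ differs by $O(\ell^{K-A})=o(1)$ from the moment in Lemma \ref{lem:flow}(2). This is uniform in $m$ and in the blocks and runs.

Thus, for each even $K$, the law of $Z(n)$ is within $o(1)$ in total variation of a law whose first $K$ moments tend to those of $\NN(0,\sigma^2(\phi))$. Taking $K=2$ shows that the laws of $Z(n)$ are tight. By uniform integrability, any limit law has the Gaussian moments of order less than $K$. As $K$ is arbitrary, the limit is $\NN(0,\sigma^2(\phi))$.
\end{proof}

\subsection{Closed geodesics and modular symbols}
Assume \eqref{eq:range}, and take $\alpha=c/q$, $T=2\log q$ and $\ell=3\log q$. With $y=e^{-t}$, a reduced fraction $u/v$ contributes $y/(v^2y^2+(v\alpha-u)^2)$ to the maximum defining $\hgt(g_t)$. For $u/v=\alpha$ this is at most $M$ on $I$.

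For $u/v\neq\alpha$ it is at most $\min(1/y,q^2y)$, so it can exceed $M$ only inside $I$. Its maximum is $1/(2v|v\alpha-u|)$. If this exceeds $\sqrt M$, then $u/v$ is a convergent, by Legendre's theorem. For a convergent followed by the partial quotient $b_j$, the maximum lies in $[b_j/2,b_j/2+1]$. By \eqref{eq:excursion} the time then spent above height $M$ is $2\log^+(b_j/M)+O(1)$. Consequently
$$E\leq E_0+2,\qquad L=2\log Q+O(E_0).$$
Since $\log Q\geq(\log q)^\eps$, Theorem \ref{thm:main} applies with $\eps^2/2$ in place of $\eps$. For every admissible $\phi$, and $a$ uniform in $\mathcal A(c,M)$, we obtain
\begin{equation}\label{eq:vertical}
\frac1{\sqrt{\log Q}}\Big(\int_0^{2\log q}\phi(g(a/q,e^{-t}))dt-2\mu(\phi)\log Q\Big)\Rightarrow\NN(0,2\sigma^2(\phi)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Choose the representative $a$ with $\psi(a)\infty=a/q$. Since $|\tr\psi(a)|\asymp q$, the closed geodesic has length $2\log q+O(1)$. The attracting and repelling fixed points of $\psi(a)$ satisfy $x_+=a/q+O(q^{-2})$ and $\theta:=1/(x_--x_+)\ll1$. The axis is parametrized by
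$$g(x_+,1)\begin{psmallmatrix}1&0\\\theta&1\end{psmallmatrix}a_t=g(x_+,e^{-t})\begin{psmallmatrix}1&0\\\theta e^{-t}&1\end{psmallmatrix}.$$
For $0\leq t\leq2\log q$ this is at distance $O(e^{-t}+e^tq^{-2})$ from $g(a/q,e^{-t})$. As $\phi$ is bounded and Lipschitz, the period differs by $O(1)$ from the integral in \eqref{eq:vertical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second} for modular symbols]
Let $\phi_f$ be the value of the $1$-form $\Re(2\pi if(z)dz)$ on a unit tangent vector. It is Lipschitz, decays rapidly in the cusps, and has mean zero. The integral in \eqref{eq:vertical} is $\langle a/q\rangle_f+O(1)$, because $\hgt>1$ on the two omitted half-lines.

We have $\mu(\phi_f^2)=2\pi^2\|f\|^2/\mathrm{vol}(Y_0(N))$. The normalized matrix coefficient of a lowest weight vector of weight two is $\cosh(t/2)^{-2}$, whose integral is $4$. Hence $2\sigma^2(\phi_f)=16\pi^2\|f\|^2/\mathrm{vol}(Y_0(N))$.
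\end{proof}

\subsection{Continued fractions}
Call a non-zero vector $z$ of a unimodular lattice \emph{minimal} if no non-zero lattice vector $z'$ has $|z_1'|<|z_1|$ and $|z_2'|<|z_2|$. For $g\in X_1$, let $\phi_0(g)$ be the number of pairs $\pm z$ of minimal vectors of $\Z^2g$ with $1\leq|z_1/z_2|<e$.

\begin{lemma}
The function $\phi_0$ is admissible.
\end{lemma}

\begin{proof}
A vector counted by $\phi_0$ is primitive, and $|z_1z_2|\leq1$ by Minkowski's theorem. So $\phi_0$ is determined by the boundedly many primitive vectors of length at most $2$. Where $\hgt>4$, only the shortest vector is involved, and $\phi_0$ is the indicator function of an angular condition on it. On the compact set $\hgt\leq5$, $\phi_0$ is determined by the signs of finitely many non-zero linear forms in the entries of a reduced basis. This proves regularity.

Along a segment with $\hgt>1$, the time spent in $\hgt\leq4$ is bounded, by \eqref{eq:excursion}. The shortest vector contributes at most $1$ to the integral, since the flow multiplies $|z_1/z_2|$ by $e^{-t}$.
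\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:second}, and proof of Theorem \ref{thm:third}]
By the best approximation property, the minimal vectors of $\Z^2g(x,1)$ are, with $O(1)$ exceptions, the vectors $\pm(v_j,v_jx-u_j)$, where $u_j/v_j$ are the convergents of $x$. Minimality is preserved by the flow. A pair with $v_jx\neq u_j$ is counted by $\phi_0(g(x,e^{-t}))$ during a time interval of length one, which ends at
$$t=\log\frac{v_j}{|v_jx-u_j|}=\log(v_jv_{j+1})+O(1).$$
Therefore
$$\int_0^{2\log R}\phi_0(g(x,e^{-t}))dt=k(x,R)+O(1),\qquad k(a/q,q)=\mathrm{len}(a/q)+O(1).$$
So \eqref{eq:vertical} gives the second law in Theorem \ref{thm:second}, with the constants $2\mu(\phi_0)$ and $2\sigma^2(\phi_0)$. To identify them, take $M=q$, average over $q\leq X$, and compare with Hensley's theorem. This shows that they equal $\mathsf m$ and $\mathsf v$.

For Theorem \ref{thm:third}, apply Theorem \ref{thm:main} to $\phi_0$ with $q=1$, $T=2\log R$, $M=\lfloor R^\delta\rfloor$ and $\ell=(2+\delta)\log R$. As $\alpha$ has irrationality exponent $2$, the partial quotients following its convergents of denominator at most $e^\ell$ are $R^{o(1)}$. Hence $E=1$ and $L=T$ for large $R$, and the theorem follows.
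\end{proof}

\end{document}
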